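\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W_2}
\newcommand{\Pd}{\mathcal P_2(\R^d)}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\go}{\Gamma_{\rm opt}}
\DeclareMathOperator{\Argmin}{Argmin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{property}{Property}

\title[\L ojasiewicz inequalities by one minimisation]{\L ojasiewicz inequalities and displacement convex functions: a proof by one minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blanchet and Bolte showed that the \L ojasiewicz gradient inequality implies the functional \L ojasiewicz inequality for $\lambda$-convex functionals on the Monge--Kantorovich space, and that the two are equivalent for convex functionals. We give a short, self-contained proof with the same exponent, range and constants. It consists in writing the first-order condition at the minimum of one perturbed functional. Neither gradient flows nor the identification of the metric slope with the least norm of a subgradient are used. Applied to the Boltzmann entropy, the argument gives the Otto--Villani theorem with no assumption on the Hessian of the potential.
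\end{abstract}

\maketitle

\section{Introduction}

\L ojasiewicz inequalities \cite{loja} describe an energy near its minimisers in two ways. The gradient inequality bounds the size of the gradient from below by a power of the energy, and the functional inequality bounds the energy from below by a power of the distance to the minimisers. For the relative entropy on the space of probability measures, these are the logarithmic Sobolev and Talagrand inequalities, which were related by Otto and Villani \cite{OV}. Blanchet and Bolte \cite[Theorem~1]{BB} extended this relation to all displacement convex functionals and all exponents. The substantial part of their theorem is the passage from the gradient inequality to the functional one.

Two routes to this implication are available. The first is dynamical: one follows the gradient flow down to a minimiser and estimates its length. This is the proof in \cite{BB}, which relies on the existence theory, the energy identity and the description of velocities in \cite[Chapters~8 and~11]{AGS}. See \cite{HM,DMP} for metric versions, and \cite{DMP} for proximal sequences. The second route is Ekeland's principle \cite{Ek}, which turns a lower bound on the \emph{metric slope} into a growth estimate in any complete metric space \cite{AC,CM}. Here, however, the hypothesis bears on \emph{subgradients}, and the easy comparison, namely that the slope is at most the norm of any subgradient, goes the wrong way. One must add that a measure of finite slope carries a subgradient whose norm does not exceed the slope. This is obtained in \cite[Theorem~10.3.10]{AGS}, for plan-valued subgradients, through Moreau--Yosida approximation and a closure property of the subdifferential.

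In this note the required subgradient is simply written down. To see the idea, let $\J\geq0$ be a smooth function on $\R^n$ with $|\nabla \J^\theta|>a$ wherever $\J>0$. Any minimum point $\mu$ of $\J^\theta+a|\cdot-\rho|$ must satisfy $\J(\mu)=0$, and comparison with the point $\rho$ gives $a|\mu-\rho|\leq\J(\rho)^\theta$. In the Monge--Kantorovich space the minimum may not exist, and a cone has no supergradient at its vertex. We remove both obstacles by replacing the cone with a series of rounded cones whose weights add up to slightly more than $a$. The centres can be chosen so that the minimum is attained. Each rounded cone has an explicit supergradient of norm at most one, and the weighted sum of these fields contradicts the gradient inequality unless $\J$ vanishes at the minimum point. The only facts borrowed from optimal transport are completeness and the existence of optimal plans.

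The ingredients have a history. Lemma~\ref{l:min} is the Borwein--Preiss principle \cite{BP}, in the metric form of Li and Shi \cite{LS}. Using such a principle to produce small subgradients, and hence error bounds, is classical in Hilbert and Banach spaces; see the decrease principle in \cite{CLSW}, and \cite{WY}. Lemma~\ref{l:cone} is a variant of the superdifferentiability of the squared distance \cite[Section~10.2]{AGS}, \cite{AG}. Both lemmas are proved below. On spaces of measures, smooth variational principles appear in \cite{BEZ,Ber}. In \cite{DV}, small subgradients of convex functionals are obtained from a proximal point, which is assumed to exist. Fontbona, Gozlan and Jabir \cite{FGJ} proved the Otto--Villani theorem by studying the minimisers of a different combination of entropy and distance. Our contribution is the assembly of the two lemmas into a direct proof of the theorem of \cite{BB}.

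Section~\ref{s:loja} contains the theorem and its proof, and Section~\ref{s:ineq} treats the Boltzmann entropy. Notation and definitions are gathered in Section~\ref{s:app}.

\section{\L ojasiewicz inequalities for displacement convex functions}\label{s:loja}

\subsection{Main result}

Let $\J:\Pd\to(-\infty,+\infty]$ be proper, lower semi-continuous and $\lambda$-convex along generalised geodesics, with $\lambda\in\R$. Suppose that $\J$ attains its minimum $\hat\J$, and fix $r_0\in(\hat\J,+\infty]$ and $\theta\in(0,1]$. The two inequalities to be compared are the following.

\begin{property}[Gradient inequality]
For some $c_g>0$ and every $\rho$ with $\hat\J<\J[\rho]<r_0$,
\begin{equation}\label{eq:lg}
c_g\,(\J[\rho]-\hat\J)^{1-\theta}\leq\|\gamma\|_\rho\qquad\text{for all }\gamma\in\partial\J[\rho].
\end{equation}
\end{property}

\begin{property}[Functional inequality]
For some $c_f>0$ and every $\rho$ with $\hat\J<\J[\rho]<r_0$,
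\begin{equation}\label{eq:lf}
c_f\,\W(\rho,\Argmin\J)^{1/\theta}\leq\J[\rho]-\hat\J.
\end{equation}
\end{property}

\begin{theorem}[Blanchet--Bolte]\label{thm:main}
Under the assumptions above:
\begin{itemize}
\item[(i)] \eqref{eq:lg} implies \eqref{eq:lf}, with $c_f=(\theta c_g)^{1/\theta}$.
\item[(ii)] If $\J$ is convex along generalised geodesics, then \eqref{eq:lf} also implies \eqref{eq:lg}, with $c_g=c_f^{\theta}$. The two properties are then equivalent.
\end{itemize}
\end{theorem}

\begin{remark}
(a) This is \cite[Theorem~1]{BB}, together with the constants of \cite[Remark~2]{BB}. The convergence rates of \cite[Theorem~2]{BB} concern the flow itself and are not discussed here.\\
(b) The proof needs less than is assumed. It uses only the convexity inequality \eqref{eq:conv} along ordinary geodesics. In (i) it is enough that $\hat\J=\inf\J$ be finite, since a minimiser is constructed.
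\end{remark}

\subsection{Proof of the main result}

Given $\eta>0$, put $h(s)=\sqrt{\eta^2+s^2}-\eta$ for $s\geq0$. This function is continuous and strictly increasing, with $h(0)=0$ and $h(s)\geq s-\eta$. The \emph{rounded cone} centred at $\sigma\in\Pd$ is
$$H_\sigma[\nu]=h(\W(\sigma,\nu)).$$

\begin{lemma}[Attaining the minimum]\label{l:min}
Let $F:\Pd\to[0,+\infty]$ be lower semi-continuous, let $\rho_0\in\dom F$, and let $(a_n)_{n\geq0}$ be a summable sequence of positive numbers. There are $\rho_1,\rho_2,\dots$ and $\mu$ in $\Pd$ such that $\mu$ minimises $\Phi=F+\sum_{n\geq0}a_nH_{\rho_n}$ and $\Phi[\mu]\leq F[\rho_0]$.
\end{lemma}

\begin{proof}
Write $F_n=F+\sum_{k<n}a_kH_{\rho_k}$. For $n\geq1$, choose $\rho_n$ inductively so that
$$F_n[\rho_n]\leq\inf F_n+a_nh(2^{-n})\qquad\text{and}\qquad F_n[\rho_n]\leq F_n[\rho_{n-1}]=F_{n-1}[\rho_{n-1}];$$
it suffices to take the better of $\rho_{n-1}$ and an approximate minimiser of $F_n$. For $n\geq1$ we get
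$$\inf F_n+a_nh(\W(\rho_n,\rho_{n+1}))\leq F_{n+1}[\rho_{n+1}]\leq F_n[\rho_n]\leq\inf F_n+a_nh(2^{-n}).$$
Thus $\W(\rho_n,\rho_{n+1})\leq2^{-n}$, and $\rho_n$ converges to some $\mu$. Each $F_k$ is lower semi-continuous and $F_k\leq F_n\leq\Phi$ for $k\leq n$, so
$$F_k[\mu]\leq\lim_{n\to\infty}F_n[\rho_n]\leq\min\{\inf\Phi,\ F[\rho_0]\}.$$
Let $k\to\infty$.
\end{proof}

\begin{lemma}[Supergradient of a rounded cone]\label{l:cone}
For $\sigma,\mu\in\Pd$ there is $v\in L^2_\mu(\R^d)$ with $\|v\|_\mu\leq1$ such that, for all $\nu\in\Pd$ and all $\Psi\in\Pi(\mu,\nu)$,
$$H_\sigma[\nu]\leq H_\sigma[\mu]+\int v(x)\cdot(y-x)\dd\Psi+\frac1{2\eta}\int|y-x|^2\dd\Psi.$$
\end{lemma}

\begin{proof}
Disintegrate an optimal plan between $\mu$ and $\sigma$ as $\dd\sigma_x(z)\dd\mu(x)$, and set $u(x)=\int(x-z)\dd\sigma_x(z)$. By Jensen's inequality, $\|u\|_\mu\leq w:=\W(\sigma,\mu)$. Under $\dd\sigma_x(z)\dd\Psi(x,y)$, the variables $z$ and $y$ have laws $\sigma$ and $\nu$. Integrating $|y-z|^2=|x-z|^2+2(x-z)\cdot(y-x)+|y-x|^2$ therefore gives
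$$\W^2(\sigma,\nu)-w^2\leq2\int u(x)\cdot(y-x)\dd\Psi+\int|y-x|^2\dd\Psi.$$
By concavity of the square root, $h(s)-h(w)\leq(s^2-w^2)/(2R)$, where $R=\sqrt{\eta^2+w^2}\geq\max\{\eta,w\}$. Take $v=u/R$.
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:main}.} Subtracting a constant, we suppose that $\hat\J=0$. Fix $\rho$ with $0<\J[\rho]<r_0$.

\smallskip\noindent
$\bullet$ \emph{Proof of (i).} Let $\eta>0$ and $0<a<A<\theta c_g$. Choose positive weights with $a_0=a$ and $\sum_{n\geq0}a_n=A$. Lemma~\ref{l:min}, with $F=\J^\theta$ and $\rho_0=\rho$, provides a minimiser $\mu$ of $\Phi$ such that $\J[\mu]^\theta+aH_\rho[\mu]\leq\J[\rho]^\theta$. In particular,
\begin{equation}\label{eq:near}
\J[\mu]\leq\J[\rho]<r_0\qquad\text{and}\qquad\W(\rho,\mu)\leq\frac{\J[\rho]^\theta}{a}+\eta.
\end{equation}
It is enough to show that $\J[\mu]=0$. Indeed, \eqref{eq:near} then bounds $\W(\rho,\Argmin\J)$, and letting $\eta\to0$ and $a\to\theta c_g$ gives \eqref{eq:lf} with $c_f=(\theta c_g)^{1/\theta}$.

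Let $v_n$ be the field given by Lemma~\ref{l:cone} for $\sigma=\rho_n$, and put $v=\sum_na_nv_n$, so that $\|v\|_\mu\leq A$. Insert the bounds of that lemma into $\Phi[\mu]\leq\Phi[\nu]$ and cancel the finite quantity $\sum_na_nH_{\rho_n}[\mu]$. For all $\nu\in\Pd$ and $\Psi\in\Pi(\mu,\nu)$, this leaves
\begin{equation}\label{eq:first}
\J[\nu]^\theta\geq\J[\mu]^\theta-\int v(x)\cdot(y-x)\dd\Psi-\frac A{2\eta}\int|y-x|^2\dd\Psi.
\end{equation}

Suppose that $\J[\mu]>0$. Given $\nu\in\dom\J$, take $\Psi\in\go(\mu,\nu)$ and the geodesic $(\nu_t)$ as in \eqref{eq:conv}, and set $D=\J[\nu]-\J[\mu]-\frac\lambda2\W^2(\mu,\nu)$. Apply \eqref{eq:first} to $\nu_t$ with the plan $(x,(1-t)x+ty)_\#\Psi$, and then use \eqref{eq:conv}:
$$\J[\mu]^\theta-t\int v(x)\cdot(y-x)\dd\Psi-O(t^2)\ \leq\ \J[\nu_t]^\theta\ \leq\ \big(\J[\mu]+tD+O(t^2)\big)^\theta.$$
The outer terms agree at $t=0$. Comparing their right derivatives there, we find
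$$\int\gamma(x)\cdot(y-x)\dd\Psi\leq D,\qquad\text{where }\gamma=-\theta^{-1}\J[\mu]^{1-\theta}\,v.$$
Since $\nu$ is arbitrary, this says exactly that $\gamma\in\partial\J[\mu]$; see \eqref{eq:sub}. But
$$\|\gamma\|_\mu\leq\frac A\theta\,\J[\mu]^{1-\theta}<c_g\,\J[\mu]^{1-\theta},$$
which contradicts \eqref{eq:lg}. Hence $\J[\mu]=0$.

\smallskip\noindent
$\bullet$ \emph{Proof of (ii).} This is the usual convexity argument, as in \cite{BB}. Let $\gamma\in\partial\J[\rho]$. For any minimiser $\sigma$, inequality \eqref{eq:sub} with $\lambda=0$ and the Cauchy--Schwarz inequality give $\J[\rho]\leq\|\gamma\|_\rho\W(\rho,\sigma)$. Taking the infimum over $\sigma$ and using \eqref{eq:lf}, we get $\J[\rho]\leq\|\gamma\|_\rho(\J[\rho]/c_f)^\theta$. This is \eqref{eq:lg} with $c_g=c_f^\theta$.\hfill$\Box$

\begin{remark}
The proof also covers Kurdyka's form of the inequality \cite{Kur}, considered in \cite[Remark~2]{BB}. Let $\hat\J=0$, and let $\varphi\in C^0[0,r_0)\cap C^1(0,r_0)$ satisfy $\varphi(0)=0$ and $\varphi'>0$. Replace \eqref{eq:lg} by $\varphi'(\J[\rho])\|\gamma\|_\rho\geq1$. Then use $F=\varphi(\min\{\J,r\})$ with $\J[\rho]<r<r_0$, take $0<a<A<1$, and set $\gamma=-v/\varphi'(\J[\mu])$. The same lines give $\W(\rho,\Argmin\J)\leq\varphi(\J[\rho])$.
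\end{remark}

\section{Application to functional inequalities}\label{s:ineq}

No convexity was used in deriving \eqref{eq:near} and \eqref{eq:first}. For the Boltzmann entropy it can be dropped altogether. Let $V\in C^1(\R^d)$ be such that $\rho^*=e^{-V}\dd x$ belongs to $\Pd$. Identifying measures with their densities, set
$$\J[\rho]=\int\log\frac{\rho}{\rho^*}\dd\rho,\qquad\mathcal I[\rho]=\int\Big|\frac{\nabla\rho}{\rho}+\nabla V\Big|^2\dd\rho,$$
where $\J[\rho]=+\infty$ if $\rho$ has no density, and $\mathcal I[\rho]=+\infty$ if $\rho\notin W^{1,1}_{\rm loc}(\R^d)$. The functional $\J$ is lower semi-continuous and non-negative, and it vanishes only at $\rho^*$. We recover the following result of \cite{OV}; see also \cite{BGL,FGJ}.

\begin{corollary}[Logarithmic Sobolev implies Talagrand]
Let $K>0$. If $2K\J\leq\mathcal I$ on $\Pd$, then $\frac K2\W^2(\cdot,\rho^*)\leq\J$ on $\Pd$.
\end{corollary}

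\begin{proof}
Follow the proof of (i) up to \eqref{eq:first}, with $\theta=1/2$, $c_g=\sqrt{2K}$ and $r_0=+\infty$. Again we only have to exclude $\J[\mu]>0$. For $\zeta\in C_c^\infty(\R^d;\R^d)$ and $|t|$ small, $T_t={\rm id}+t\zeta$ is a diffeomorphism, and a change of variables gives
$$\J[(T_t)_\#\mu]=\J[\mu]+\int\big(V\circ T_t-V-\log\det\nabla T_t\big)\dd\mu.$$
Apply \eqref{eq:first} with $\Psi=({\rm id},T_t)_\#\mu$ and let $t\to0$ from both sides. With $\gamma=-2\J[\mu]^{1/2}v$, we obtain
$$\int(\nabla V\cdot\zeta-\dive\zeta)\dd\mu=\int\gamma\cdot\zeta\dd\mu.$$
Thus $\nabla\mu=(\gamma-\nabla V)\mu$ in the sense of distributions, and the right-hand side is locally integrable. It follows that $\mathcal I[\mu]=\|\gamma\|_\mu^2\leq4A^2\J[\mu]<2K\J[\mu]$, a contradiction.
\end{proof}

\section{Appendix: Notation and standard facts}\label{s:app}

\subsection{The Monge--Kantorovich distance}

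We write $\Pd$ for the set of Borel probability measures on $\R^d$ with finite second moment, and $T_\#\mu$ for the image of $\mu$ under a map $T$. The space of $\mu$-square-integrable vector fields is $L^2_\mu(\R^d)$, with norm $\|\cdot\|_\mu$. For $\mu,\nu\in\Pd$, let $\Pi(\mu,\nu)$ be the set of probability measures on $\R^d\times\R^d$ with marginals $\mu$ and $\nu$. Then
$$\W^2(\mu,\nu)=\min_{\Psi\in\Pi(\mu,\nu)}\int|y-x|^2\dd\Psi(x,y).$$
The minimum is attained, and $\go(\mu,\nu)$ denotes the set of optimal plans. The space $(\Pd,\W)$ is a complete metric space \cite[Proposition~7.1.5]{AGS}. The distance to a subset is the infimum of the distances to its elements.

\subsection{Convexity and subgradients}

We set $\dom\J=\{\rho:\J[\rho]<+\infty\}$.

\begin{definition}[{\cite[Definition~9.2.4]{AGS}}]
The functional $\J$ is \emph{$\lambda$-convex along generalised geodesics} if, for all $\sigma,\mu,\nu\in\dom\J$, there is a probability measure $\Theta$ on $(\R^d)^3$ with $(z,x)_\#\Theta\in\go(\sigma,\mu)$ and $(z,y)_\#\Theta\in\go(\sigma,\nu)$ such that, for $t\in[0,1]$,
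$$\J\big[((1-t)x+ty)_\#\Theta\big]\leq(1-t)\J[\mu]+t\J[\nu]-\frac\lambda2\,t(1-t)\int|y-x|^2\dd\Theta(z,x,y).$$
It is called \emph{convex} along generalised geodesics when $\lambda=0$.\footnote{In \cite{BB} the inequality is required for every such $\Theta$, which is a stronger assumption. The factor $t(1-t)$ is omitted by a misprint in the arXiv text of \cite{BB}, where the definition is quoted from \cite{AGS}.}
\end{definition}

The choice $\sigma=\mu$ forces $z=x$ almost everywhere. So for all $\mu,\nu\in\dom\J$ there is $\Psi\in\go(\mu,\nu)$ such that the geodesic $\nu_t=((1-t)x+ty)_\#\Psi$ satisfies
\begin{equation}\label{eq:conv}
\J[\nu_t]\leq(1-t)\J[\mu]+t\J[\nu]-\frac\lambda2\,t(1-t)\,\W^2(\mu,\nu),\qquad t\in[0,1].
\end{equation}

The subdifferential is the one used in \cite{BB}, namely the reduced subdifferential of \cite[Section~10.3]{AGS}.

\begin{definition}
Let $\J$ be $\lambda$-convex and $\mu\in\dom\J$. A field $\gamma\in L^2_\mu(\R^d)$ belongs to $\partial\J[\mu]$ if, for every $\nu\in\Pd$, some $\Psi\in\go(\mu,\nu)$ satisfies
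\begin{equation}\label{eq:sub}
\J[\nu]\geq\J[\mu]+\int\gamma(x)\cdot(y-x)\dd\Psi(x,y)+\frac\lambda2\,\W^2(\mu,\nu).
\end{equation}
The condition is automatic when $\nu\notin\dom\J$. For convex $\J$ one takes $\lambda=0$.
\end{definition}

\end{document}
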